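\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{op}[theo]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rind}{\operatorname{r-ind}}

\title{$\ell$-Optimal bent functions of maximal order\\ and the nonlinearity of their derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
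A bent function is $\ell$-optimal if none of its second-order derivatives in linearly independent directions vanishes. Kudin, Pasalic, Polujan and Zhang~\cite{KPPZ} found functions in the $\cD_0$ class for which all these derivatives are non-constant. In this article, we strengthen this conclusion in two ways. First, for every even $n\ge 8$, we raise the order of the derivatives from $2$ to $n/2-2$. We prove that this is best possible: every bent function in $n$ variables has a vanishing derivative of order $n/2-1$. Second, we show that the derivatives can be far from all affine functions. For any spread of $\F_2^n$ and almost every vectorial bent function obtained from it, all derivatives of order at most $n/2-3$, of all components and of their duals, have maximal degree and Walsh coefficients bounded by $2^{3n/4+o(n)}$. The exponent $3/4$ is optimal. For each fixed order the bound improves to $O(n2^{n/2})$, which is optimal up to a factor $O(n)$. In particular, this gives a generic class of $\ell$-optimal bent functions with $\ell$-optimal duals, as asked for in~\cite{KPPZ}.
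\end{abstract}

\section{Introduction}
Bent functions~\cite{Rot} are the Boolean functions in $n=2m$ variables whose derivatives in all nonzero directions are balanced. Their derivatives of higher order may nevertheless be very degenerate. By Dillon's criterion~\cite{Dillon}, the completed Maiorana-McFarland class $\cM^\#$ consists of those bent functions $f$ for which $D_aD_bf=0$ whenever $a,b$ lie in a suitable $m$-dimensional subspace. Much recent work, surveyed in~\cite{Survey}, concerns bent functions that are far from having this property.

The extreme case, in which $D_aD_bf\ne0$ for all linearly independent $a,b$, was named \emph{$\ell$-optimal} in~\cite{KPPZ}. The first examples were monomials, found by Dillon~\cite[pp.~102--103]{Dillon} for $n=8$ and by Canteaut and Charpin~\cite[Lemma~3]{Decom} in infinitely many dimensions. The main theorem of~\cite{KPPZ}, recalled as Theorem~\ref{th:KPPZ} below, gives $\ell$-optimal functions in Carlet's class $\cD_0$~\cite{CC93} for all even $n\ge8$. Later, Alkan et al.~\cite{Alkan} obtained sufficient conditions that exclude bent and semi-bent 4-decompositions of generalized $\mathcal{PS}_{ap}$ functions, and hence constant second-order derivatives of their duals. These results concern derivatives of order two. The functions of~\cite{KPPZ} satisfy the condition by a narrow margin: each has a second-order derivative that is nonzero on only a fraction $2^{2-m}$ of the inputs, and a third-order derivative that vanishes (Remark~\ref{rem:D0}).

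Our first aim is to determine how far the order can be raised. We prove that the answer is exactly $m-2$ for every $m\ge4$ (Theorems~\ref{th:upper} and~\ref{th:dillon}). The extremal functions are Dillon's self-dual monomials, all of whose derivatives of order $k\le m-2$ turn out to have the maximal degree $m-k$.

Our second aim is to replace ``non-constant'' by ``highly nonlinear''. Let $\cL(h)$ be the largest absolute value of a Walsh coefficient of $h$, and let $D_Vf$ be the derivative of $f$ along a $k$-dimensional subspace $V$. Parseval's relation forces $\cL(D_Vf)\ge2^{(n+k)/2}$. In Theorem~\ref{th:main} we show that almost every bent function $f$ obtained from an arbitrary spread satisfies
\[
\cL(D_Vf)\le\min\left\{24kn\,2^{n/2+k},\ 2^{3n/4+o(n)}\right\}
\]
for \emph{all} $V$ with $1\le k\le m-3$ simultaneously. This matches the lower bound up to a factor $2^{o(n)}$ both for $k=o(n)$ and for $k=m-o(n)$; for intermediate $k$ a gap remains. The estimate holds at the same time for all components of a vectorial bent function with $m$ outputs, and for their duals. It answers~\cite[Open Problem~6.14]{KPPZ}, which asks for generic classes of $\ell$-optimal functions with $\ell$-optimal duals. For Dillon's monomials and, when $n$ is large, for this generic class, we also obtain the degree distribution asked about in~\cite[Open Problem~6.10]{KPPZ}.

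The article is organized as follows. Section~\ref{sec:pre} fixes the notation and defines $\ell$-optimality of higher order. The maximal order is determined in Section~\ref{sec:order}. Section~\ref{sec:spread} treats the derivatives of bent functions from spreads, and Section~\ref{sec:concl} lists the remaining questions.

\section{Preliminaries}\label{sec:pre}
Throughout, $n=2m$ and $q=2^m$. We write $\B_n$ for the set of Boolean functions on $\F_2^n$, $\deg(f)$ for the algebraic degree, and $\one_A$ for the indicator of a set $A$. The Walsh transform of $f\in\B_n$ is $W_f(u)=\sum_x(-1)^{f(x)+u\cdot x}$. We put $\cL(f)=\max_u|W_f(u)|$, so that the nonlinearity of $f$ is $2^{n-1}-\cL(f)/2$. The function $f$ is \emph{bent} if $W_f(u)=2^m(-1)^{f^*(u)}$ for some $f^*\in\B_n$, called its \emph{dual}. For $m\ge2$, a bent function has degree at most $m$~\cite{Rot}. A mapping $F\colon\F_2^n\to\F_2^r$ is \emph{vectorial bent} if all its components $b\cdot F$, $b\neq0$, are bent; this requires $r\le m$~\cite{Nyberg}. On $\F_{2^n}$ we use the scalar product $Tr(xy)$, where $Tr$ is the absolute trace.

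\subsection{Higher-order derivatives and $\ell$-optimality}
Let $D_af(x)=f(x+a)+f(x)$. For a subspace $V$ with basis $a_1,\dots,a_k$, the function
\[
D_Vf(x)=\sum_{v\in V}f(x+v)=D_{a_1}\cdots D_{a_k}f(x)
\]
is called a \emph{derivative of order $k$}. It has degree at most $\deg(f)-k$. It is constant on the cosets of $V$, so we also regard it as a function on $\F_2^n/V$. Its Walsh transform vanishes outside $V^\perp$, and Parseval's relation gives
\begin{equation}\label{eq:parseval}
\cL(D_Vf)\ge2^{(n+k)/2}.
\end{equation}

\begin{defi}
A bent function $f\in\B_n$ is \emph{$\ell$-optimal of order $k$} if $D_Vf$ is not the zero function for any $k$-dimensional subspace $V$.
\end{defi}

Order $k$ implies every smaller order, and order $2$ is $\ell$-optimality in the sense of~\cite{KPPZ}. In terms of the relaxed linearity index of~\cite{PP}, the equality $\rind(f)=1$ means that no derivative of order $2$ is constant. It is therefore implied by $\ell$-optimality of order $3$.

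\begin{rem}\label{rem:down}
Suppose that $\deg(f)\le d$ and that $\deg(D_Vf)=d-k>0$ for all $V$ of dimension $k$. Then $\deg(D_Uf)=d-\dim(U)$ whenever $\dim(U)\le k$. Indeed, $U$ lies in some $k$-dimensional $V$, and each differentiation lowers the degree.
\end{rem}

The result that we improve is the following.

\begin{theo}\cite[Theorem~6.5]{KPPZ}\label{th:KPPZ}
Let $m\ge4$, and let $\pi$ be a permutation of $\F_2^m$ with $D_aD_b\pi\ne0$ for all linearly independent $a,b$. The bent function $f(x,y)=x\cdot\pi(y)+\one_{\{0\}}(x)$ satisfies $\rind(f)\le2$, with $\rind(f)=1$ exactly when no component of $\pi$ has a nonzero linear structure.
\end{theo}

\begin{rem}\label{rem:D0}
No choice of $\pi$ gives order $3$. For linearly independent $a,b\in\F_2^m$ we have $D_{(a,0)}D_{(b,0)}f(x,y)=\one_{\langle a,b\rangle}(x)$. This function has weight $2^{m+2}$, and its derivative in any direction $(0,c)$ is zero.
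\end{rem}

\subsection{Bent functions from spreads}
A \emph{spread} of $\F_2^n$ is a family $U_0,\dots,U_q$ of $m$-dimensional subspaces, any two of which meet only in $0$. The subspaces $U_i^\perp$ then form a spread as well. For $g\in\F_2^q$, put
\[
f_g=\sum_{i=1}^q g_i\one_{U_i}\in\B_n .
\]
If $m\geq 2$ and $g$ is balanced, that is, of weight $q/2$, then $f_g$ is bent and
\begin{equation}\label{eq:dual}
f_g^*=\sum_{i=1}^q g_i\one_{U_i^\perp},
\end{equation}
see~\cite{Dillon,Carlet2021}. Consequently, every bijection $\beta\colon\{1,\dots,q\}\to\F_2^m$ defines a vectorial bent function $F_\beta=\sum_{i=1}^q\beta(i)\one_{U_i}$ with $m$ outputs.

\section{The maximal order of $\ell$-optimality}\label{sec:order}

\subsection{An upper bound}
It follows from a theorem of Draisma and Shaw on alternating forms~\cite{DS} that a Boolean function of degree $d$, where $3\le d<n$, has a constant derivative of order $d-1$. For bent functions, a divisibility argument gives one that is identically zero.

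\begin{theo}\label{th:upper}
Let $4\le d\le m$, and let $f\in\B_n$ be bent with $\deg(f)\le d$. Then $D_Vf=0$ for some subspace $V$ of dimension $d-1$. In particular, no bent function in $n\ge8$ variables is $\ell$-optimal of order $m-1$.
\end{theo}
\begin{proof}
For a subspace $U$, let $\sigma(U)=\sum_{y\in\F_2^n/U}(-1)^{D_Uf(y)}$. Expanding the square gives
\begin{equation}\label{eq:square}
\sigma(U)^2=\sum_{a,y\in\F_2^n/U}(-1)^{D_aD_Uf(y)}=2^{n-\dim(U)}+2\sum_{U'}\sigma(U'),
\end{equation}
where $U'$ runs over the subspaces containing $U$ as a hyperplane. There is an odd number of them.

Call $k$ \emph{uniform} if there is an integer $0\le\nu<n-k$ such that $\sigma(U)$ is an odd multiple of $2^\nu$ for every $U$ of dimension $k$. Suppose that $k\ge1$ is uniform and $\dim(U)=k-1$. By Eq.~\eqref{eq:square}, $\sigma(U)^2$ is an odd multiple of $2^{\nu+1}$. Hence $k-1$ is uniform, with exponent $(\nu+1)/2$. Since $f$ is bent, $\sigma(U)=0$ whenever $\dim(U)=1$, so $1$ is not uniform. Therefore no $k\ge1$ is uniform.

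Now assume that no derivative of order $d-1$ vanishes, and let $\dim(U)=d-2$. The function $D_Uf$ has degree at most $2$ on $\F_2^n/U$. Let $R$ be the radical of its alternating bilinear form. Then $\dim(R)\equiv n-d+2\equiv d\pmod 2$. For $a\in R$, the derivative $D_aD_Uf$ is a constant that depends linearly on $a$. By assumption this constant is nonzero for $a\ne0$, so $\dim(R)\le1$. There are two cases.
\begin{enumerate}[a)]
\item If $d$ is even, then $R=\{0\}$ and $\sigma(U)=\pm2^{(n-d+2)/2}$ for every such $U$. Thus $d-2$ is uniform.
\item If $d$ is odd, then $D_aD_Uf=1$ for some $a$, so $\sigma(U)=0$ for every such $U$. By Eq.~\eqref{eq:square}, $\sigma$ takes only the values $\pm2^{(n-d+3)/2}$ on subspaces of dimension $d-3$. Thus $d-3$ is uniform.
\end{enumerate}
As $d\ge4$, both cases are impossible.
\end{proof}

\subsection{Monomial bent functions attaining the bound}
The Moore determinant $\det(a_l^{2^{i-1}})_{1\le l,i\le k}$ is nonzero whenever $a_1,\dots,a_k\in\F_{2^n}$ are linearly independent over $\F_2$~\cite[Lemma~3.51]{LN}. Carlet~\cite{SumFree} used this to show that the vectorial function $x^{2^k-1}$ has a nonzero sum over every $k$-dimensional flat. The trace of a nonzero determinant may be zero, so for Boolean functions we keep two directions free and isolate one coefficient of the resulting bilinear form.

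\begin{lemma}\label{lem:moore}
Let $J\subseteq\{0,\dots,n-1\}$ have $d\ge3$ elements, and let $s,t\in J$ be distinct. Assume that
\begin{enumerate}[1)]
\item $(s,t)$ is the only pair $(i,i')\in J^2$ with $i'-i\equiv t-s\pmod n$;
\item $J\setminus\{s,t\}$ consists of consecutive integers.
\end{enumerate}
Let $f(x)=Tr(\lambda x^e)$, where $e=\sum_{i\in J}2^i$ and $\lambda\in\F_{2^n}^*$. Then $\deg(D_Vf)=d-\dim(V)$ for all $V$ with $\dim(V)\le d-2$.
\end{lemma}
\begin{proof}
We have $\deg(f)\le d$. By Remark~\ref{rem:down}, we may assume that $V$ has a basis $a_1,\dots,a_{d-2}$. Since $x^e$ is the product of the $d$ additive maps $x^{2^i}$, $i\in J$, and the characteristic is $2$,
\[
D_{a_1}\cdots D_{a_d}x^e=\det\big(a_l^{2^i}\big)_{1\le l\le d,\ i\in J}
\]
for all $a_{d-1}=y$ and $a_d=z$. Let $M_{ii'}$ be the minor formed by the first $d-2$ rows and the columns $J\setminus\{i,i'\}$. Expanding along the last two rows, we obtain
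\[
D_yD_zD_Vf=Tr\Big(\lambda\sum_{i\ne i'}M_{ii'}\,y^{2^i}z^{2^{i'}}\Big)=Tr\Big(y\sum_{r=0}^{n-1}c_rz^{2^r}\Big),
\]
where $c_r$ is the sum of $(\lambda M_{ii'})^{2^{n-i}}$ over the pairs $i\neq i'$ with $i'-i\equiv r\pmod n$. By 1), for $r\equiv t-s$ this sum has a single term, a power of $\lambda M_{st}$. By 2), $M_{st}$ is a power of the Moore determinant of $a_1,\dots,a_{d-2}$, so it is nonzero. Hence $\sum_rc_rz^{2^r}$ is a nonzero polynomial of degree less than $2^n$, and $D_yD_zD_Vf\ne0$ for some $y,z$. Thus $\deg(D_Vf)=2$.
\end{proof}

For $\lambda\in\F_q^*$, the function $Tr(\lambda x^{q-1})$ on $\F_{2^n}$ is bent if and only if the Kloosterman sum $\sum_{x\in\F_q}(-1)^{Tr_1^m(x^{q-2}+\lambda x)}$ is zero~\cite{Dillon}. Such a $\lambda$ exists for every $m\ge4$~\cite{LW}. For derivatives of order two, the next result goes back to~\cite{Dillon,Decom}.

\begin{theo}\label{th:dillon}
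Let $m\ge4$, and choose $\lambda\in\F_q^*$ so that $f(x)=Tr(\lambda x^{q-1})$ is bent on $\F_{2^n}$. Then $f^*=f$, and
\[
\deg(D_Vf)=m-\dim(V)\quad\text{for every subspace $V$ with }\dim(V)\le m-2 .
\]
Consequently, for every even $n\ge8$, the largest order of $\ell$-optimality of a bent function in $n$ variables is exactly $n/2-2$.
\end{theo}
\begin{proof}
Take $J=\{0,\dots,m-1\}$ and $(s,t)=(0,m-1)$. Differences of elements of $J$ lie in $[-(m-1),m-1]$, and the integers in this interval are distinct modulo $2m$. So Lemma~\ref{lem:moore} applies and gives the degrees. Together with Theorem~\ref{th:upper}, this proves the last assertion.

The self-duality is known, and we recall the reason. The function $f$ has the form $f_g$, with $g$ balanced, for the spread $\{a\F_q : a\neq0\}$. Since $(a\F_q)^\perp=a^{-1}\F_q=a^q\F_q$, Eq.~\eqref{eq:dual} gives $f^*(x)=f(x^q)$. This equals $f(x)$ because $\lambda^q=\lambda$.
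\end{proof}

Theorem~\ref{th:upper} is also sharp for many smaller degrees. By~\cite{DD}, the Kasami function $Tr(\lambda x^{4^t-2^t+1})$ is bent on $\F_{2^n}$ if $\gcd(t,n)=1$ and $\lambda$ is not a cube. The exponent $57$, corresponding to $t=3$, was studied in connection with third-order nonlinearity in~\cite{GG}.

\begin{cor}\label{cor:kasami}
Let $t\ge3$, $\gcd(t,n)=1$ and $n\ge3t$, and let $f$ be a Kasami bent function as above. Then $f$ has degree $d=t+1$ and is $\ell$-optimal of order $d-2$. Moreover, $\cL(D_Vf)\le4^t\,2^{n/2}$ whenever $\dim(V)\le d-2$.
\end{cor}
\begin{proof}
Here $J=\{0,t,t+1,\dots,2t-1\}$. All differences have absolute value less than $2t$, and $n\ge3t$. So a difference congruent to $t$ equals $t$, and it arises only from the pair $(0,t)$. Hence Lemma~\ref{lem:moore} applies. In particular, $D_Vf(x)+Tr(ux)$ is non-constant for every $u$. It is the trace of a polynomial of degree less than $4^t$. Using $Tr(z^2)=Tr(z)$ we may take this degree to be odd, and Weil's bound~\cite[Theorem~5.38]{LN} gives the estimate.
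\end{proof}

\section{Derivatives of bent functions from spreads}\label{sec:spread}
We now turn to the nonlinearity of the derivatives. There are $2^{\Theta(n^2)}$ subspaces to control, so for each of them we need a failure probability that is exponentially small in $n^2$.

In Subsections~\ref{sub:quot}--\ref{sub:high} we fix a spread $U_0,\dots,U_q$ and a subspace $V$ of dimension $k$, where $1\le k\le m-3$. We put
\[
j=m-k\ge3,\qquad\rho=2^{-j},\qquad Y=\F_2^n/V,
\]
so that $|Y|=2^{m+j}$. We write $\E_y$ for the average over $y\in Y$, and $\mu(A)=|A|/|Y|$.

\subsection{Passing to the quotient}\label{sub:quot}
Let $I=\{1\le i\le q: U_i\cap V=\{0\}\}$ and $N=|I|$. For $i\in I$, let $A_i$ be the image of $U_i$ in $Y$.

\begin{lemma}\label{lem:quot}
For every $g\in\F_2^q$, we have $D_Vf_g=\sum_{i\in I}g_i\one_{A_i}$ on $Y$. Moreover, $2^m-2^k+1\le N\le2^m$, and distinct $i,i'\in I$ satisfy
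\[
A_i+A_{i'}=Y,\qquad\mu(A_i)=\rho,\qquad\mu(A_i\cap A_{i'})=\rho^2 .
\]
\end{lemma}
\begin{proof}
A coset of $V$ meets $U_i$ in $0$ or $|U_i\cap V|$ points, which gives the formula (this is \cite[Lemma~6.3]{KPPZ}). At most $2^k-1$ members of the spread meet $V$ nontrivially. The remaining claims follow from $\dim(A_i)=m$ and $U_i+U_{i'}=\F_2^n$.
\end{proof}

For a Boolean function $h$ on $Y$, set
\[
\chi_g(y)=(-1)^{h(y)+D_Vf_g(y)},\qquad Z_h(g)=\E_y\chi_g(y).
\]
If $u\in V^\perp$ and $h(y)=u\cdot y$, then $W_{D_Vf_g}(u)=2^nZ_h(g)$. Until Subsection~\ref{sub:main}, the vector $g$ is uniformly distributed in $\F_2^q$, and $\|\cdot\|_p$ is the $L^p$-norm with respect to $g$. We write $\varepsilon_i=(-1)^{g_i}$ and $\varepsilon_S=\prod_{i\in S}\varepsilon_i$.

\subsection{Moment estimates}
The following inequality is an elementary relative of the moment bounds obtained from exchangeable pairs in~\cite{Chat}.

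\begin{lemma}\label{lem:moment}
Let $G=\sum_{S\subseteq I}c_S\varepsilon_S$, where all $c_S\ge0$ and $c_S=0$ for $|S|<w$. Put $G_i=\sum_{S\ni i}c_S\varepsilon_{S\setminus\{i\}}$. Then, for every even $p\ge2$,
\[
w\,\|G\|_p^2\le p\,\Big\|\sum_{i\in I}G_i^2\Big\|_{p/2}.
\]
\end{lemma}
\begin{proof}
The moment $\E G^p$ is the sum of $c_{S_1}\cdots c_{S_p}$ over the tuples $(S_1,\dots,S_p)$ that cover every index an even number of times. In such a tuple, each element of $S_1$ lies in another $S_l$. So $w\le\sum_{l=2}^p|S_1\cap S_l|$ whenever $c_{S_1}\ne0$. By symmetry and H\"older's inequality,
\[
w\,\E G^p\le(p-1)\,\E\Big[G^{p-2}\sum_iG_i^2\Big]\le p\,\|G\|_p^{p-2}\Big\|\sum_iG_i^2\Big\|_{p/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:moments}
For every $h$ and every even $p\ge2$, the following hold:
\begin{enumerate}[1)]
\item $\|Z_h\|_p\le3p\rho$;
\item if $8p\rho\le1$, then $\|Z_h\|_p\le6\sqrt p\;2^{-m/2}$.
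\end{enumerate}
\end{prop}
\begin{proof}
Let $S(y)=\{i\in I:y\in A_i\}$, so that $Z_h=\E_y(-1)^{h(y)}\varepsilon_{S(y)}$. Every product of the $\varepsilon_i$ has expectation $0$ or $1$. Expanding the $p$-th power therefore gives $\|Z_h\|_p\le\|Z_0\|_p$, and we may assume $h=0$.

Put $w=2^{k-1}$ and $Y_0=\{y:|S(y)|\le w\}$. We first show that $Y_0$ is small. We have $0\notin Y_0$, since $|S(0)|=N>w$. For $y\ne0$ we have $|S(y)|\le2^k$, because each vector in the coset $y$ lies in only one $U_i$. Thus
\[
w|Y_0|\le\sum_{y\ne0}\big(2^k-|S(y)|\big)=2^n-2^k-N(2^m-1)\le2^{m+k},
\]
that is, $\mu(Y_0)\le2\rho$. By Lemma~\ref{lem:quot}, $|S(y)|$ has mean $N\rho\ge\frac78\,2^k$ and variance at most $N\rho\le2^k$. Chebyshev's inequality gives $\mu(Y_0)\le8\cdot2^{-k}$. Taking the geometric mean of the two bounds, we get
\begin{equation}\label{eq:Y0}
\mu(Y_0)\le\min\{2\rho,\ 4\cdot2^{-m/2}\}.
\end{equation}

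Let $\psi(y)=\one_{Y\setminus Y_0}(y)\,\varepsilon_{S(y)}$ and $G=\E_y\psi(y)$. Then $|Z_0-G|\le\mu(Y_0)$. All sets occurring in $G$ have at least $w+1$ elements, so Lemma~\ref{lem:moment} applies both to $G$ and to each $G_i$. Note also that $N\rho\le2w$.

1) We have $(G_i)_i=0$, and $|(G_i)_{i'}|\le\mu(A_i\cap A_{i'})=\rho^2$ for $i'\ne i$. Two applications of Lemma~\ref{lem:moment} and the triangle inequality give
\[
\|G\|_p^2\le\frac pw\sum_i\|G_i\|_p^2\le\frac{p^2}{w^2}N^2\rho^4\le4p^2\rho^2 .
\]
By Eq.~\eqref{eq:Y0}, $\|Z_0\|_p\le2p\rho+2\rho\le3p\rho$.

2) We have $\varepsilon_iG_i=\rho G+\E_y[\psi\cdot(\one_{A_i}-\rho)]$. The real functions $\one_{A_i}-\rho$ are pairwise orthogonal and have mean square at most $\rho$, while $|\psi|\le1$. By Bessel's inequality, $\sum_iG_i^2\le2N\rho^2G^2+2\rho$ for every $g$. Lemma~\ref{lem:moment} now yields
\[
\|G\|_p^2\le4p\rho\,\|G\|_p^2+4p\,2^{-m}.
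\]
Hence $\|G\|_p^2\le8p\,2^{-m}$. By Eq.~\eqref{eq:Y0}, $\|Z_0\|_p\le(\sqrt{8p}+4)2^{-m/2}\le6\sqrt p\;2^{-m/2}$.
\end{proof}

\subsection{Derivatives of the highest orders}\label{sub:high}
When $j$ is small, the condition $8p\rho\le1$ does not allow enough moments, and we use a switching argument instead. If $|Z_h(g)|$ is large, then flipping a random coordinate of $g$ almost always lowers it, and a long sequence of such steps is unlikely when read backwards. To obtain enough steps, we use several blocks of coordinates and observe each block on a flat where the other blocks have no effect. Splitting random coefficients into blocks is also used by Ben-Eliezer, Hod and Lovett~\cite{BHL} to bound the bias of a random polynomial of given degree.

\begin{prop}\label{prop:switch}
For every $h$ and every integer $s\ge9$,
\[
\Pr\big(|Z_h(g)|>2^{4js-m/2}\big)\le3\cdot2^{-s^3/4}.
\]
\end{prop}
\begin{proof}
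Call $g$ \emph{biased} if $|Z_h(g)|>2^{4js-m/2}$. Since $|Z_h|\le1$, we may assume that $m>8js$.

\smallskip\noindent\emph{Step 1: a random walk.}
Let $Y^*$ be the space of linear forms on $Y$, and let $K_i\subseteq Y^*$ be the annihilator of $A_i$. By Lemma~\ref{lem:quot}, the $K_i$, $i\in I$, have dimension $j$ and pairwise meet only in $0$. Call $x\in Y^*$ \emph{active} if $x\in K_i\setminus\{0\}$ for some $i$. In this case put $K(x)=K_i$, and let $\tau_x\colon\F_2^q\to\F_2^q$ flip the coordinate $g_i$. Otherwise, put $K(x)=\langle x\rangle$ and let $\tau_x$ be the identity. The maps $\tau_x$ commute, and each is its own inverse. For a uniformly random $x$ and a fixed $x'\ne0$,
\begin{equation}\label{eq:active}
\Pr(x\text{ is active})\ge(1-\rho)^2>\tfrac34,\qquad\Pr(x'\in K(x))\le2^{-m}.
\end{equation}
The second bound holds because $x'\in K(x)$ implies $x\in K(x')$.

Let $\gamma\colon\F_2^s\times\F_2^{3s}\to Y^*$ be a uniformly random linear map. For $1\le a\le s$, let $\xi^a\in\F_2^s$ have $0$ in position $a$ and $1$ elsewhere. Define
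\begin{align*}
x_a(z)&=\gamma(\xi^a,z)\quad\text{for }z\in\F_2^{3s},\\
C_a&=\{y\in Y:\gamma(\xi,z)(y)=\xi_a\text{ for all }(\xi,z)\},\\
B_a(g)&=2^{4s}\,\E_y\big[\one_{C_a}(y)\chi_g(y)\big].
\end{align*}
The form $x_a(z)$ equals $0$ on $C_a$, and it equals $1$ on $C_{a'}$ for $a'\ne a$. Since $\tau_x$ changes $\chi_g$ only inside $\ker(x)$,
\begin{equation}\label{eq:invisible}
B_{a'}\circ\tau_{x_a(z)}=B_{a'}\quad\text{for }a'\ne a.
\end{equation}
Let $\delta_a(g)$ be the proportion of those $z$ for which $|B_a(\tau_{x_a(z)}g)|>|B_a(g)|$.

Choose $z_1,\dots,z_{s^2}\in\F_2^{3s}$ uniformly, with $g$, $\gamma$ and all $z_t$ independent. Put $g^{[0]}=g$ and
\[
g^{[t]}=\tau_{x_a(z_t)}\,g^{[t-1]},\quad\text{where }a=\lceil t/s\rceil .
\]
Thus the walk has $s$ phases of $s$ steps each. Put $\theta=2^{-s-4}$. A step $t$ in phase $a$ is called \emph{steep} if
\[
|B_a(g^{[t]})|<|B_a(g^{[t-1]})|\quad\text{and}\quad\delta_a(g^{[t]})\le\theta .
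\]
Let $X$ be the number of steep steps.

\smallskip\noindent\emph{Step 2: reading the walk backwards.}
The endpoint $g^{[s^2]}$ is uniform and independent of $\gamma,z_1,\dots,z_{s^2}$. Condition on the endpoint, on $\gamma$ and on $z_{t+1},\dots,z_{s^2}$. This determines $g^{[t]}$ and which of the later steps are steep, while $z_t$ is still uniform. Since $g^{[t-1]}=\tau_{x_a(z_t)}g^{[t]}$, step $t$ is steep with conditional probability at most $\theta$. Hence any $r$ prescribed steps are all steep with probability at most $\theta^r$, and
\begin{equation}\label{eq:backward}
\Pr(X\ge s^2/4)\le2^{s^2}\theta^{s^2/4}=2^{-s^3/4}.
\end{equation}

\smallskip\noindent\emph{Step 3: one phase started at a biased point.}
Fix a biased $g$, an index $a$, and $1\le l\le s+1$. Choose $\gamma$ and $z'_1,\dots,z'_l$ uniformly and independently. Put $x_r=x_a(z'_r)$ and $g^{(r)}=\tau_{x_r}\cdots\tau_{x_1}g$, with $g^{(0)}=g$. We claim that
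\begin{equation}\label{eq:claim}
\Pr\big(x_l\text{ is active and }|B_a(g^{(l)})|\ge|B_a(g^{(l-1)})|\big)\le2^{2-2s}.
\end{equation}

The vectors $z'_1,\dots,z'_l$ are linearly dependent with probability at most $2^{l-3s}\le2^{1-2s}$. Fix linearly independent values for them, and extend the vectors $(\xi^a,z'_r)$ to a basis of $\F_2^s\times\F_2^{3s}$. The images $x_1,\dots,x_{4s}$ of this basis under $\gamma$ are independent and uniform in $Y^*$. Put
\[
H_r=K(x_1)+\dots+K(x_r),\qquad H=H_{4s},\qquad\kappa=2^{s+4js-m}\le2^{-2s}.
\]
If a fixed $x'\ne0$ lies in $H$, then for some $r$ the space $K(x_r)$ contains a nonzero element of $x'+H_{r-1}$. As $|H_{r-1}|\le2^{4js}$, Eq.~\eqref{eq:active} gives $\Pr(x'\in H)\le4s\,2^{4js-m}\le\kappa$. In the same way, the probability that $x_r=0$ or $K(x_r)\cap H_{r-1}\ne\{0\}$ for some $r$ is at most $\kappa$.

Write $\widehat\chi(x)=\E_y[\chi_g(y)(-1)^{x(y)}]$. Then $\widehat\chi(0)=Z_h(g)$ and $\sum_x\widehat\chi(x)^2=1$. Therefore $\Theta=\sum_{x\in H\setminus\{0\}}\widehat\chi(x)^2$ has expectation at most $\kappa$. By Markov's inequality, outside an event of probability at most $2^{1-2s}$,
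\begin{equation}\label{eq:generic}
\text{all }x_r\ne0,\qquad H=K(x_1)\oplus\dots\oplus K(x_{4s}),\qquad\Theta\le2^{2s}\kappa .
\end{equation}

Assume~\eqref{eq:generic}. The flat $C_a$ is defined by prescribing the values of the linearly independent forms $x_1,\dots,x_{4s}$, the first $l$ values being $0$. So $\mu(C_a)=2^{-4s}$. Let $y$ be uniform in $C_a$. Since the sum in~\eqref{eq:generic} is direct, the events ``$K(x_r)$ annihilates $y$'', for the active $x_r$ with $r\le l$, are independent. Each has probability $2^{-(j-1)}=2\rho$.

For $r\in\{l-1,l\}$, let $c_r$ be the number of active forms among $x_1,\dots,x_r$, and consider
\[
\omega_r=2^{4s}\,\one_{C_a}\,\chi_{g^{(r)}}\,\chi_g .
\]
By the previous paragraph, $\omega_r$ has mean $(1-4\rho)^{c_r}$ and mean square $2^{4s}$. It depends only on the values of the forms in $H$, so its Fourier transform is supported on $H$. As $B_a(g^{(r)})=\E_y[\omega_r\chi_g]$, Plancherel's identity and the Cauchy--Schwarz inequality give
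\[
\big|B_a(g^{(r)})-(1-4\rho)^{c_r}Z_h(g)\big|\le2^{2s}\Theta^{1/2}\le2^{3s}\kappa^{1/2}.
\]
If $x_l$ is active, then $c_l=c_{l-1}+1$ and $c_{l-1}\le s$. Moreover, $1-4\rho\ge\frac12$ because $j\ge3$. Hence
\begin{align*}
|B_a(g^{(l-1)})|-|B_a(g^{(l)})|&\ge4\rho\,2^{-s}|Z_h(g)|-2^{3s+1}\kappa^{1/2}\\
&>2^{-m/2}\big(2^{4js-s-j+2}-2^{2js+7s/2+1}\big)>0,
\end{align*}
where we used $2js\ge j+9s/2$. This proves~\eqref{eq:claim}.

\smallskip\noindent\emph{Step 4: conclusion.}
Start the walk at a fixed biased $g$, and let $t$ be the $l$-th step of phase $a$. By Eq.~\eqref{eq:invisible} and commutativity, the earlier phases affect neither $B_a$ nor $\delta_a$, so Step~3 applies. The form $x_a(z_t)$ is uniform, since $\xi^a\ne0$. By~\eqref{eq:active} and~\eqref{eq:claim}, step $t$ lowers $|B_a|$ with probability at least $\frac34-2^{2-2s}$. Applying~\eqref{eq:claim} with $l+1$ in place of $l$ gives $\E\,\delta_a(g^{[t]})\le2^{2-2s}$, whence $\Pr(\delta_a(g^{[t]})>\theta)\le2^{6-s}$.

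As $s\ge9$, every step is steep with probability at least $\frac12$. Thus $\E X\ge s^2/2$, and since $X\le s^2$, we have $X\ge s^2/4$ with probability at least $\frac13$. This holds for every biased starting point, so Eq.~\eqref{eq:backward} gives $\frac13\Pr(g\text{ is biased})\le2^{-s^3/4}$.
\end{proof}

\subsection{$\ell$-Optimality and 4-decompositions of almost all spread functions}\label{sub:main}
We can now prove the main result of this section.

\begin{theo}\label{th:main}
Let $n=2m\ge10$, and fix any spread of $\F_2^n$. For all but a fraction at most $n2^{-n}$ of the bijections $\beta$, the vectorial bent function $F_\beta\colon\F_2^n\to\F_2^m$ has the following property. If $f$ is a component of $F_\beta$ or the dual of a component, and $V$ is a subspace of dimension $k$ with $1\le k\le m-3$, then:
\begin{enumerate}[1)]
\item $\cL(D_Vf)\le24kn\,2^{n/2+k}$;
\item $\cL(D_Vf)\le9n\,2^{3n/4}$, provided that $2^{m-k}\ge4n^2$;
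\item $\cL(D_Vf)\le2^{3n/4+36n^{2/3}\log_2n}$;
\item $\deg(D_Vf)=m-k$, provided that $n$ exceeds an absolute constant.
\end{enumerate}
\end{theo}
\begin{proof}
First let $g$ be uniform in $\F_2^q$. Put $p_k=(k+3)n$, which is even, and $s=\lceil2n^{2/3}\rceil\ge9$. Call $g$ \emph{good} if the following hold for every $V$ of dimension $1\le k\le m-3$:
\begin{enumerate}[a)]
\item $|Z_h(g)|\le2\|Z_h\|_{p_k}$ for all linear functions $h$ on $\F_2^n/V$;
\item $|Z_h(g)|\le2^{4(m-k)s-m/2}$ for all $h$ of degree at most $2$ on $\F_2^n/V$.
\end{enumerate}
For a given $k$, condition a) concerns at most $2^{(k+1)n}$ pairs $(V,h)$. By Markov's inequality, each pair fails with probability at most $2^{-p_k}$. Condition b) concerns at most $2^{(m-3)n}2^{n^2/2}\le 2^{n^2}$ pairs in total. By Proposition~\ref{prop:switch}, each of them fails with probability at most $3\cdot2^{-2n^2}$. Hence $g$ fails to be good with probability at most
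\[
(m-3)2^{-2n}+3\cdot2^{-n^2}\le m2^{-2n}.
\]

Let $g$ be good and balanced, and let $f=f_g$. Since $p_k\le4kn$, condition a) and the first part of Proposition~\ref{prop:moments} give 1). Since $p_k\le n^2/2$, the second part applies when $2^{m-k}\ge4n^2$. It gives $\cL(D_Vf)\le12\sqrt{p_k}\,2^{3n/4}\le9n\,2^{3n/4}$, which proves 2), and also 3) in this range. For the remaining $k$ we have $m-k\le3\log_2n$. As $s\le3n^{2/3}$, assertion 3) then follows from b).

For 4), let $k=m-3$, and let $n$ be so large that $12s<m/2$. If $D_Vf$ had degree at most $2$, then $h=D_Vf$ would give $Z_h(g)=1$, contrary to b). So $\deg(D_Vf)=3$, and Remark~\ref{rem:down} covers the smaller values of $k$.

Finally, let $\beta$ be a uniformly random bijection. Each component of $F_\beta$ equals $f_g$ for a uniformly random balanced $g$. The balanced vectors form a fraction at least $2^{-m}$ of $\F_2^q$, so such a $g$ fails to be good with probability at most $2^m\cdot m2^{-2n}$. By Eq.~\eqref{eq:dual}, the dual is handled by the same argument for the spread $\{U_i^\perp\}$. Summing over the $2^m-1$ components and the two spreads bounds the failure probability by $2^{n+1}m2^{-2n}=n2^{-n}$.
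\end{proof}

Comparison with Eq.~\eqref{eq:parseval} determines the following extremal exponents.

\begin{cor}\label{cor:exponent}
As $n\to\infty$, with the minimum taken over all bent functions $f\in\B_n$,
\[
\min_f\ \max_{1\le\dim(V)\le m-3}\cL(D_Vf)=2^{3n/4+o(n)}.
\]
If $1\le k\le m-3$ and either $k=o(n)$ or $k=m-o(n)$, then
\begin{equation}\label{eq:optimal}
\min_f\ \max_{\dim(V)=k}\cL(D_Vf)=2^{(n+k)/2+o(n)}.
\end{equation}
\end{cor}

We finish with the case $k=2$, which is the setting of Theorem~\ref{th:KPPZ}. A \emph{4-decomposition} of a bent function $f$ consists of its restrictions to the four cosets of $V^\perp$, where $\dim(V)=2$. It is of 5-valued type, that is, neither bent nor semi-bent, exactly when $D_Vf^*$ is non-constant~\cite{Decom}.

\begin{cor}\label{cor:decomp}
Let $n\ge26$, and let $f$ be any of the functions in Theorem~\ref{th:main}. Then $\rind(f)=\rind(f^*)=1$, and all 4-decompositions of $f$ are 5-valued. For every restriction of $f$ to a flat of codimension $2$, the proportion of Walsh coefficients of absolute value $2^{m-1}$ differs from $\frac12$ by at most $96n\,2^{-m}$.
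\end{cor}
\begin{proof}
Let $\dim(V)=2$. By Theorem~\ref{th:main}, the relative weights of $D_Vf$ and $D_Vf^*$ differ from $\frac12$ by at most $96n\,2^{-m}<\frac12$. So both functions are non-constant. For a coset $c+V^\perp$ we have
\[
\sum_{x\in c+V^\perp}(-1)^{f(x)+u\cdot x}=2^{m-2}\sum_{v\in V}(-1)^{f^*(u+v)+v\cdot c},
\]
and this has absolute value $2^{m-1}$ if and only if $D_Vf^*(u)=1$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}
We have shown that the absence of constant second-order derivatives, established in~\cite{KPPZ} for a subclass of $\cD_0$, can be extended to all orders up to $n/2-2$ and to no higher order. Up to order $n/2-3$ this behaviour is typical for bent functions from spreads, and the nonlinearity of their derivatives reaches the optimal exponent at both ends of this range. Two questions remain open.

\begin{op}
Decide whether Eq.~\eqref{eq:optimal} holds when $k/n$ tends to a constant $\alpha$ with $0<\alpha<\frac12$. Our results place the exponent, divided by $n$, between $\frac12+\frac\alpha2$ and $\frac12+\min\{\alpha,\frac14\}$.
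\end{op}

\begin{op}
Determine the pairs $(n,d)$ with $4\le d\le n/2$ for which some bent function of degree $d$ in $n$ variables is $\ell$-optimal of order $d-2$. Theorem~\ref{th:dillon} covers $d=n/2$, and Corollary~\ref{cor:kasami} covers $d\le n/3+1$ when $\gcd(d-1,n)=1$.
\end{op}

\end{document}
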